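\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calD}{\mathcal D}
\DeclareMathOperator{\diver}{div}

\title{A single Galerkin limit for a stochastic Cahn--Hilliard tumor model\\
with chemotaxis and variable mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

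\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fritz and Scarpa on the existence of
martingale solutions to a stochastic Cahn--Hilliard system for tumor growth. The
original proof uses two nested approximations and distinguishes three cases. Ours
uses one Galerkin scheme, one Lyapunov function, and one passage to the limit. The
scheme evaluates the mobility at a discrete entropy variable, so that a variable
mobility obeys the same $L^2$-type estimate as a constant one. As a by-product, the
potential no longer needs to grow at most quadratically when chemotaxis and a
variable mobility are both present. We also show that the right-hand side of the
energy inequality in the original statement has to be corrected, and we prove the
corrected inequality with the optimal exponent.
\end{abstract}

\section{Introduction}

Diffuse-interface models describe a growing tumor through a phase variable $\phi$,
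which is close to $1$ in tumor tissue and close to $0$ in healthy tissue. The cells
proliferate by consuming a nutrient of concentration $\sigma$, and they move towards
regions where the nutrient is abundant. This paper concerns the existence theory for
such a model when both unknowns are randomly forced. The evolution takes place in a
bounded domain $D$ during a time interval $[0,T]$.

\subsection{Deterministic model}

The underlying model, which goes back to \cite{GLSS}, couples a Cahn--Hilliard
equation for $\phi$ with a reaction-diffusion equation for $\sigma$. The tumor mass
is produced at the rate $(\beta\sigma-\alpha)f(\phi)$. The balance of the energy
$\int_D(\frac{\eps^2}2|\nabla\phi|^2+\Psi(\phi))$ therefore contains the product of
this source with the chemical potential $\mu$. The dissipation does not control the
mean value of $\mu$, and one is left with a term of size
\begin{equation}\label{eq:bad}
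 \big(1+\|\sigma\|_{L^2(D)}\big)\,\|\Psi'(\phi)\|_{L^1(D)}.
\end{equation}
If $\Psi$ grows faster than quadratically, this term is superlinear in the energy.
Accordingly, Garcke and Lam \cite{GL} assume quadratic growth in their analysis of
the deterministic problem.

\subsection{Stochastic model}

Fritz and Scarpa \cite{FS} introduced the system
\begin{equation}\label{eq:system}
\begin{aligned}
 \mathrm d\phi&=\diver\big(m_1(\phi)\nabla(\mu-\chi\sigma)\big)\dd t
   +(\beta\sigma-\alpha)f(\phi)\dd t+G_1(\phi)\dd W_1,\\
 \mu&=\Psi'(\phi)-\eps^2\Delta\phi,\\
 \mathrm d\sigma&=\diver\big(m_2(\sigma)\nabla(\sigma-\chi\phi)\big)\dd t
   -\delta\sigma f(\phi)\dd t+G_2(\sigma)\dd W_2,
\end{aligned}
\end{equation}
with homogeneous Neumann conditions and initial values $\phi_0,\sigma_0$. Here
$m_1,m_2$ are mobilities, $\chi$ is the chemotaxis coefficient, and $W_1,W_2$ are
independent cylindrical Wiener processes. Their main result
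\cite[Theorem~3.4]{FS} is the existence of a martingale solution. (We always refer
to the arXiv version of December 2023.) Their proof follows \cite{Scarpa} and
combines a Yosida approximation of $\Psi'$ with a Galerkin approximation. Each level
has its own estimates and its own compactness argument. The term \eqref{eq:bad} is
treated separately for $\chi=0$, for constant $m_1$, and in the remaining case, where
$\Psi$ must grow at most quadratically.

The same two-level approximation was recently used for a Cahn--Hilliard--Brinkman
system in \cite{BNT}. Other stochastic tumor models, with constant mobility and
without chemotaxis, are analyzed in \cite{ORS,RS}.

\subsection{Goals, novelties, and structure of the paper}

Our goal is to prove the theorem of \cite{FS} with one approximation and without case
distinctions. Two observations make this possible.

The first concerns \eqref{eq:bad}. For constant $m_1$, the authors of \cite{FS} bound
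$\sigma$ independently of the energy by testing the first equation with $\phi$. For
variable $m_1$ we test with $\theta(\phi)$ instead, where $\theta'=1/m_1$. The
mobility cancels, and the resulting entropy is comparable to $\|\phi\|_{L^2(D)}^2$
because $m_1$ is bounded above and below. The estimate is thus available in all
cases. The function $\theta(\phi)$ does not lie in the Galerkin space, but a small
change in the argument of $m_1$ makes the cancellation exact at the discrete level
(Lemma~\ref{lem:entropy}).

The second concerns the Yosida level. It is needed because spectral projections are
not uniformly bounded on $L^\infty(D)$, which obstructs the estimates of the It\^o
correction and of the initial energy. Composing the projection with the heat
semigroup at a suitable small time removes both obstructions
(Lemma~\ref{lem:filter}).

After these two lemmas, It\^o's formula is needed only in finite dimensions, and
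compactness only for real-valued processes. The result is also more general than that
of \cite{FS}. For instance, it covers the quartic double well together with
chemotaxis and a variable mobility. One part of the original statement, the
right-hand side of the energy inequality, is false as printed. Remark~\ref{rem:energy}
gives counterexamples and explains the correction. We do not revisit the uniqueness
theorem or the simulations of \cite{FS}.

The ingredients have well-known antecedents. The entropy with second derivative $1/m$
is due to Bernis and Friedman \cite{BF} and to Elliott and Garcke \cite{EG}, who used
it for degenerate mobilities. See \cite{Scarpa} for the stochastic case and
\cite{CFGP} for a tumor model. Modifying the mobility to retain this entropy is a
standard device for finite elements \cite{GR}. Galerkin methods in entropy variables
appear in \cite{Jungel,Egger,BPS}, and the related entropy projection in \cite{Chan}.
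Spatial smoothing of the noise is used, for example, in \cite{DGS}. We identify the
stochastic integrals by the method of Brze\'zniak and Ondrej\'at \cite{BO}; see also
\cite{HS}. Our contribution is the scheme \eqref{eq:galerkin}, which carries both the
entropy and the energy estimate, and the use of the former to control \eqref{eq:bad}.

Section~\ref{sec:prelim} lists the classical facts that we use.
Section~\ref{sec:analysis} contains the theorem and its proof.

\section{Mathematical notation and preliminaries}\label{sec:prelim}

Let $D\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded domain, let $T>0$, and put
$D_t=(0,t)\times D$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product
and the norm of $L^2(D)$, and $\|\cdot\|_p$ for the norm of $L^p(D)$. The inner
product of $L^2(D_t)$ is $(\cdot,\cdot)_{D_t}$, and $(v)_D$ is the mean of $v$ over
$D$.

\subsection{Functional analysis}

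Let $H=L^2(D)$, $V=H^1(D)$, and $V_2=\{v\in H^2(D):\partial_\nu v=0\}$. The norm of
$V_2$ is equivalent to $\|v-\Delta v\|$, and $V_2$ embeds in $C^0(\overline D)$. We
also use the embedding
\begin{equation}\label{eq:LM}
 L^2(0,T;V)\cap H^1(0,T;V')\subset C^0([0,T];H),
\end{equation}
see \cite[Chapter~III, Lemma~1.2]{Temam}.

Let $(e_j)_{j\ge1}$ be an orthonormal basis of $H$ consisting of Neumann
eigenfunctions, $-\Delta e_j=\lambda_je_j$, with $0=\lambda_1<\lambda_2\le\cdots$. Its
span is dense in $V$ and in $V_2$. Let $P_n$ be the orthogonal projection onto
$H_n=\operatorname{span}\{e_1,\dots,e_n\}$. This space contains the constants and is
invariant under $\Delta$. We have
\begin{equation}\label{eq:spectral}
 \|v\|^2\le\|P_Nv\|^2+\lambda_{N+1}^{-1}\|\nabla v\|^2\quad(v\in V),\qquad
 \|\nabla v\|^2\le\|v\|\,\|\Delta v\|\quad(v\in V_2).
\end{equation}
The Neumann heat semigroup $e^{t\Delta}$ has a symmetric nonnegative kernel of unit
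mass \cite{Davies}. It is therefore a contraction on $L^\infty(D)$, and Jensen's
inequality gives
\begin{equation}\label{eq:jensen}
 \int_D\Gamma(e^{t\Delta}v)\le\int_D\Gamma(v)
 \qquad\text{for $v\in H$ and convex }\Gamma:\R\to[0,\infty).
\end{equation}

\subsection{Stochastic calculus}

For $i=1,2$, let $U_i$ be a separable Hilbert space with orthonormal basis
$(u^i_k)_{k\ge1}$. Independent cylindrical Wiener processes on $U_1$ and $U_2$ are
formal sums $W_i=\sum_kB_{i,k}u^i_k$, where the $B_{i,k}$ are independent Brownian
motions for the given filtration. The subscript in $L^\ell_w(\Omega;L^\infty(0,T;V))$
indicates weak-$*$ measurability.

We use the Burkholder--Davis--Gundy inequality, L\'evy's characterization of Brownian
motion, and the following facts.
\begin{enumerate}[label=(S\arabic*),leftmargin=1.1cm]
\item\label{S:sde} A stochastic differential equation in $\R^N$ with continuous
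coefficients and a deterministic initial value has a weak solution up to an explosion
time. If that time is finite, the norm of the solution tends to infinity there
\cite[Chapter~IV, Section~2]{IW}.
\item\label{S:kolm} Continuous real processes $x_n$ with bounded initial values and
with $\sup_n\E|x_n(t)-x_n(s)|^4\le C|t-s|^2$ have tight laws on $C^0([0,T])$
(Kolmogorov's criterion, see \cite{Kallenberg}).
\item\label{S:skor} A tight sequence of laws on a Polish space has a subsequence that
is realized by almost surely convergent random variables on one probability space
(Prokhorov and Skorokhod, see \cite{Kallenberg}). On a countable product of Polish
spaces, tightness follows from tightness of each coordinate.
\end{enumerate}

\subsection{It\^o's formula}

Let $\mathrm dx=\mathsf b(x)\dd t+\sum_k\mathsf s_k(x)\dd B_k$ in $\R^N$, and let
$J\in C^2(\R^N)$. Then $\mathrm dJ(x)=LJ(x)\dd t+\mathrm dM$, where $M$ is a local
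martingale with $\mathrm d\langle M\rangle=QJ(x)\dd t$, and
\[
 LJ=J'[\mathsf b]+\tfrac12\sum_kJ''[\mathsf s_k,\mathsf s_k],\qquad
 QJ=\sum_k|J'[\mathsf s_k]|^2 .
\]
For $J\ge1$ and $\rho\ge1$, the chain rule gives
\begin{equation}\label{eq:power}
 L(J^\rho)=\rho J^{\rho-1}LJ+\tfrac12\rho(\rho-1)J^{\rho-2}QJ,\qquad
 Q(J^\rho)=\rho^2J^{2\rho-2}QJ .
\end{equation}

\section{Mathematical analysis of the stochastic model}\label{sec:analysis}

\begin{assumption}\label{ass} The data satisfy the following conditions.
\begin{enumerate}[label=(A\arabic*),leftmargin=1.1cm,itemsep=.1em]
\item $\alpha,\beta,\delta,\chi\ge0$ and $\eps>0$.
\item $f:\R\to[0,1]$ is continuous.
\item $m_1,m_2:\R\to[m_0,m_\infty]$ are continuous, where $0<m_0\le m_\infty<\infty$.
\item\label{A:Psi} $\Psi\in C^2(\R)$ is nonnegative, and for some $q>1$ and $C_\Psi>0$,
\[
 |\Psi'|^q+|\Psi''|\le C_\Psi(1+\Psi),\qquad \Psi''\ge-C_\Psi .
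\]
\item\label{A:noise} $G_i(v)u^i_k=g_{i,k}(v)$ for $v\in H$, where
$C_{G_i}:=\sum_k\|g_{i,k}\|_{W^{1,\infty}(\R)}^2<\infty$ for $i=1,2$.
\item $\phi_0\in V$, $\Psi(\phi_0)\in L^1(D)$, and $\sigma_0\in H$.
\end{enumerate}
\end{assumption}

These conditions are implied by those of \cite{FS}. That paper asks in addition that
$f$ be Lipschitz, that $\Psi'(0)=0$, and that $q=2$ whenever $\chi>0$ and $m_1$ is not
constant. The notion of solution is the same as there.

\begin{definition}[Martingale solution]\label{def:sol}
A martingale solution of \eqref{eq:system} consists of a filtered probability space
$(\Omega,\calF,(\calF_t)_t,\Prob)$ with the usual conditions, independent cylindrical
Wiener processes $W_1,W_2$, and progressively measurable processes $\phi,\mu,\sigma$
with the following properties. Almost surely,
\[
 \phi\in C^0([0,T];H)\cap L^2(0,T;V_2),\quad \mu\in L^2(0,T;V),\quad
 \sigma\in C^0([0,T];H)\cap L^2(0,T;V),
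\]
we have $\mu=-\eps^2\Delta\phi+\Psi'(\phi)$, and for all $v\in V$ and $t\in[0,T]$,
\begin{equation}\label{eq:weak}
\begin{aligned}
 (\phi(t),v)+(m_1(\phi)\nabla(\mu-\chi\sigma),\nabla v)_{D_t}
  &=(\phi_0,v)+((\beta\sigma-\alpha)f(\phi),v)_{D_t}+(M_1(t),v),\\
 (\sigma(t),v)+(m_2(\sigma)\nabla(\sigma-\chi\phi),\nabla v)_{D_t}
  &=(\sigma_0,v)-\delta(\sigma f(\phi),v)_{D_t}+(M_2(t),v),
\end{aligned}
\end{equation}
where $M_1=\int_0^\cdot G_1(\phi)\dd W_1$ and $M_2=\int_0^\cdot G_2(\sigma)\dd W_2$.
\end{definition}

We measure a solution by the quantity
\begin{align*}
 Z(\phi,\mu,\sigma)={}&\sup_{[0,T]}\|\phi\|_V^2+\sup_{[0,T]}\|\Psi(\phi)\|_1
  +\|\nabla\mu\|_{L^2(0,T;H)}^2+\|\mu\|_{L^2(0,T;H)}\\
  &+\sup_{[0,T]}\|\sigma\|^2+\|\sigma\|_{L^2(0,T;V)}^2+\|\phi\|_{L^2(0,T;V_2)}^2,
\end{align*}
and the initial data by
\[
 \calE_0=1+\|\phi_0\|_V^2+\|\Psi(\phi_0)\|_1+\big(\|\phi_0\|^2+\|\sigma_0\|^2\big)^\rho,
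 \qquad \rho=\max\Big\{1,\frac q{2(q-1)}\Big\}.
\]
From now on, $c$ denotes constants that depend only on
$D,T,\alpha,\beta,\delta,\chi,\eps,C_\Psi,q,m_0,m_\infty,C_{G_1},C_{G_2}$. A subscript
indicates a further dependence.

\begin{theorem}[Existence of martingale solutions]\label{thm:main}
Under Assumption~\ref{ass}, system \eqref{eq:system} has a martingale solution such
that, for every $\ell\in[2,\infty)$,
\begin{align*}
 \phi&\in L^\ell\big(\Omega;C^0([0,T];H)\cap L^2(0,T;V_2)\big)
   \cap L^\ell_w\big(\Omega;L^\infty(0,T;V)\big),\\
 \mu&\in L^\ell\big(\Omega;L^2(0,T;V)\big),\qquad
 \sigma\in L^\ell\big(\Omega;C^0([0,T];H)\cap L^2(0,T;V)\big),
\end{align*}
and which satisfies the energy inequality
\begin{equation}\label{eq:energy}
 \E\,Z(\phi,\mu,\sigma)^p\le c_p\,\calE_0^p\qquad\text{for every }p\in[1,\infty).
\end{equation}
\end{theorem}

\begin{remark}[The energy inequality]\label{rem:energy}
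In \cite[Theorem~3.4]{FS}, the expectation of the first six terms of $Z$ is claimed to
be at most $c\,\calE_*$, where
$\calE_*=\|\phi_0\|_V^2+\|\Psi(\phi_0)\|_1+\|\sigma_0\|^2$. This fails for two reasons.
Both examples below have $\alpha=\delta=\chi=0$, $\beta=1$, $f\equiv1$, $G_1=0$, and
$\phi_0=0$, and both satisfy the assumptions of \cite{FS}. They use only
\eqref{eq:weak} with $v=1$, so they apply to every martingale solution.
\begin{enumerate}[label=(\alph*),leftmargin=.8cm]
\item Let $\Psi(x)=x^2$ and $\sigma_0=0$. Let $g_{2,1}\equiv1$ and $g_{2,k}=0$ for
$k\ge2$. Then $\calE_*=0$, but $(\sigma)_D$ is a Brownian motion. An additive constant
is therefore necessary.
\item Let $1<q<2$, $\Psi(x)=|x|^{2\rho}$, $G_2=0$, and $\sigma_0\equiv s>0$. Then
$(\sigma(t))_D=s$ and $(\phi(t))_D=st$. Jensen's inequality gives
$\|\Psi(\phi(T))\|_1\ge|D|(sT)^{2\rho}$, whereas $\calE_*=|D|s^2$. Letting
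$s\to\infty$ shows that the exponent $\rho>1$ in $\calE_0$ cannot be lowered.
\end{enumerate}
For $q\ge2$, inequality \eqref{eq:energy} with $p=1$ gives the bound $c(1+\calE_*)$.
For $q<2$ it gives the same bound with a constant that also depends on
$\|\phi_0\|+\|\sigma_0\|$. This is the form that the argument in
\cite[Step~4]{FS} leads to. Every other assertion of \cite[Theorem~3.4]{FS} is
contained in Theorem~\ref{thm:main} as it stands.
\end{remark}

The proof has three steps.\smallskip

\noindent\textbf{Step 1:} We define the Galerkin scheme.\smallskip

\noindent\textbf{Step 2:} We combine entropy and energy into a Lyapunov function and
prove \eqref{eq:energy} for the scheme.\smallskip

\noindent\textbf{Step 3:} We pass to the limit, one Fourier coefficient at a time.

\subsection{Step 1: Galerkin approximation}

We first replace $P_n$, in the noise and in the initial data, by
\[
 R_n=P_ne^{t_n\Delta},\qquad t_n=\lambda_{n+1}^{-1/2}.
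\]
This operator multiplies each Fourier coefficient by a number in $[0,1]$ that tends to
$1$ as $n\to\infty$. Hence $\|R_nv\|\le\|v\|$ and $R_nv\to v$ for $v\in H$, and
$\|\nabla R_nv\|\le\|\nabla v\|$ for $v\in V$.

\begin{lemma}\label{lem:filter}
For all sufficiently large $n$ and all $v\in L^\infty(D)$,
\[
 \|R_nv\|_\infty\le2\|v\|_\infty,\qquad
 \|\Psi(R_n\phi_0)\|_1\le c\big(1+\|\phi_0\|^2+\|\Psi(\phi_0)\|_1\big).
\]
\end{lemma}

\begin{proof}
For $j>n$ we have $t_n\lambda_j\ge\sqrt{\lambda_j}$. Since $V_2$ embeds in
$L^\infty(D)$, every $v\in H$ satisfies
\[
 \|R_nv-e^{t_n\Delta}v\|_\infty\le\eta_n\|v\|,\qquad
 \eta_n=c\,\sup_{j>n}\,(1+\lambda_j)e^{-\sqrt{\lambda_j}}\longrightarrow0 .
\]
Take $n$ so large that $\eta_n(|D|^{1/2}+\|\phi_0\|)\le1$. The first bound follows
because $e^{t_n\Delta}$ is a contraction on $L^\infty(D)$. By \ref{A:Psi} we have
$|\Psi'|\le c(1+\Psi)$, so $\log(1+\Psi)$ is Lipschitz. As
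$\|R_n\phi_0-e^{t_n\Delta}\phi_0\|_\infty\le1$, it follows that
$\Psi(R_n\phi_0)\le c(1+\Psi(e^{t_n\Delta}\phi_0))$. Now apply \eqref{eq:jensen} to the
convex function $\Gamma(x)=\Psi(x)+\frac12C_\Psi x^2\ge\Psi(x)$.
\end{proof}

We consider only such $n$ below. Next we define the discrete mobility. Let
$\theta(x)=\int_0^x\mathrm ds/m_1(s)$ and $b=\theta^{-1}$. Then $b\in C^1(\R)$,
$b(0)=0$, and $b'=m_1\circ b$ takes values in $[m_0,m_\infty]$.

\begin{lemma}\label{lem:entropy}
For every $u\in H_n$ there is exactly one $w_n(u)\in H_n$ with $P_nb(w_n(u))=u$. Set
\[
 a_n(u)=b'(w_n(u))=m_1\big(b(w_n(u))\big).
\]
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=.9cm]
\item The map $w_n$ is the gradient of a function $\calH_n\in C^2(H_n)$ with
$m_\infty^{-1}I\le\calH_n''\le m_0^{-1}I$. Moreover,
\[
 \frac{\|u\|^2}{2m_\infty}\le\calH_n(u)\le\frac{\|u\|^2}{2m_0},\qquad
 \|w_n(u)\|\le\frac{\|u\|}{m_0}.
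\]
\item For all $u,z\in H_n$, we have
$(a_n(u)\nabla z,\nabla w_n(u))=(\nabla z,\nabla u)$.
\item If $u_n\in H_n$ and $u_n\to v$ in $H$, then $a_n(u_n)\to m_1(v)$ in measure on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F(w)=\int_D\int_0^{w(x)}b(s)\dd s\dd x$ is of class $C^2$ on $H_n$. Its
gradient is $P_nb(w)$, and its Hessian $h\mapsto\int_Db'(w)h^2$ lies between $m_0I$ and
$m_\infty I$. Hence $F-(u,\cdot)$ has exactly one critical point $w_n(u)$, and $w_n$ is
of class $C^1$ by the inverse function theorem.

(i) Let $\calH_n(u)=(u,w_n(u))-F(w_n(u))$ be the Legendre transform of $F$. Its gradient
is $w_n(u)$, and its Hessian is $F''(w_n(u))^{-1}$. The remaining bounds follow from
$w_n(0)=0$ and $\calH_n(0)=0$.

(ii) Write $w=w_n(u)$. Since $\Delta z\in H_n$ and $P_nb(w)=u$,
\[
 (b'(w)\nabla z,\nabla w)=(\nabla z,\nabla b(w))=-(\Delta z,b(w))=-(\Delta z,u)
 =(\nabla z,\nabla u).
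\]

(iii) Write $w=w_n(u_n)$ and $y=P_n\theta(v)$, both of which depend on $n$. As $b$ is
Lipschitz, $b(y)\to v$ in $H$. Since $w-y\in H_n$,
\[
 m_0\|w-y\|^2\le(b(w)-b(y),w-y)=(u_n-b(y),w-y).
\]
Thus $\|w-y\|\to0$, and so $b(w)\to v$ in $H$. The claim follows from the continuity of
$m_1$.
\end{proof}

We seek $H_n$-valued processes $\phi_n,\sigma_n$ such that, with
$\mu_n=-\eps^2\Delta\phi_n+P_n\Psi'(\phi_n)$,
\begin{equation}\label{eq:galerkin}
\begin{aligned}
 &(\phi_n(t),v)+(a_n(\phi_n)\nabla(\mu_n-\chi\sigma_n),\nabla v)_{D_t}\\
 &\hspace{3cm}=(R_n\phi_0,v)+((\beta\sigma_n-\alpha)f(\phi_n),v)_{D_t}+(M_{1,n}(t),v),\\
 &(\sigma_n(t),v)+(m_2(\sigma_n)\nabla(\sigma_n-\chi\phi_n),\nabla v)_{D_t}\\
 &\hspace{3cm}=(R_n\sigma_0,v)-\delta(\sigma_nf(\phi_n),v)_{D_t}+(M_{2,n}(t),v)
\end{aligned}
\end{equation}
for all $v\in H_n$. The noise terms are
\[
 M_{i,n}=\sum_{k=1}^n\int_0^\cdot\gamma^n_{i,k}\dd B^n_{i,k},\qquad
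 \gamma^n_{1,k}=R_ng_{1,k}(\phi_n),\qquad \gamma^n_{2,k}=R_ng_{2,k}(\sigma_n),
\]
with independent Brownian motions $B^n_{i,k}$. This is a stochastic differential
equation in $H_n\times H_n$ with continuous coefficients. By \ref{S:sde}, it has a weak
solution up to an explosion time. Lemma~\ref{lem:filter} and \ref{A:noise} give
\begin{equation}\label{eq:noise}
 \sum_k\|\gamma^n_{i,k}\|_\infty^2\le4C_{G_i},\qquad
 \sum_k\|\nabla\gamma^n_{1,k}\|^2\le C_{G_1}\|\nabla\phi_n\|^2 .
\end{equation}

\subsection{Step 2: uniform estimates in \texorpdfstring{$n$}{n}}

\begin{lemma}\label{lem:estimate}
The solution of \eqref{eq:galerkin} does not explode on $[0,T]$, and
$Z_n=Z(\phi_n,\mu_n,\sigma_n)$ satisfies $\E Z_n^p\le c_p\calE_0^p$ for every
$p\in[1,\infty)$.
\end{lemma}

\begin{proof}
We omit the index $n$ on $\phi,\mu,\sigma,\gamma_{i,k}$ and write
$S=(\beta\sigma-\alpha)f(\phi)$. Consider the $C^2$ functions
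\[
 Y=1+\calH_n(\phi)+\tfrac12\|\sigma\|^2,\qquad
 X=1+\tfrac{\eps^2}2\|\nabla\phi\|^2+\|\Psi(\phi)\|_1
\]
on $H_n\times H_n$. Their gradients are $(w_n(\phi),\sigma)$ and $(\mu,0)$. By
Lemma~\ref{lem:entropy}(i), $Y$ is comparable to $1+\|\phi\|^2+\|\sigma\|^2$, uniformly
in $n$. In particular, $\|S\|\le cY^{1/2}$.\smallskip

\noindent\textbf{(i) Entropy.}
By Lemma~\ref{lem:entropy}(i) and \eqref{eq:noise}, the second-order part of $LY$ is at
most $c$. Furthermore, $QY\le cY$ and $(S,w_n(\phi))\le cY$. We apply
Lemma~\ref{lem:entropy}(ii) with $z=\mu-\chi\sigma$ and drop the term
$-\delta(\sigma f(\phi),\sigma)\le0$. This gives
\[
 LY\le-(\nabla(\mu-\chi\sigma),\nabla\phi)
  -(m_2(\sigma)\nabla(\sigma-\chi\phi),\nabla\sigma)+cY .
\]
Since $\Delta\phi\in H_n$,
\[
 -(\nabla\mu,\nabla\phi)=(\mu,\Delta\phi)
 =-\eps^2\|\Delta\phi\|^2-\int_D\Psi''(\phi)|\nabla\phi|^2
 \le-\eps^2\|\Delta\phi\|^2+C_\Psi\|\nabla\phi\|^2 .
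\]
The two terms containing $\chi$ add up to at most
$\frac{m_0}2\|\nabla\sigma\|^2+c\|\nabla\phi\|^2$. By \eqref{eq:spectral}, any term
$c\|\nabla\phi\|^2$ is bounded by $\frac{\eps^2}2\|\Delta\phi\|^2+cY$. Hence
$LY\le-\frac{\eps^2}2\|\Delta\phi\|^2-\frac{m_0}2\|\nabla\sigma\|^2+cY$. As $Y\ge1$ and
$\rho\ge1$, formula \eqref{eq:power} yields
\begin{equation}\label{eq:Y}
 L(Y^\rho)\le-\tfrac{\eps^2}2\|\Delta\phi\|^2-\tfrac{m_0}2\|\nabla\sigma\|^2+cY^\rho,
 \qquad Q(Y^\rho)\le cY^{2\rho}.
\end{equation}

\noindent\textbf{(ii) Energy.} We have
\[
 LX=-(a_n(\phi)\nabla(\mu-\chi\sigma),\nabla\mu)+(S,\mu)
 +\frac12\sum_k\Big(\eps^2\|\nabla\gamma_{1,k}\|^2+\int_D\Psi''(\phi)\gamma_{1,k}^2\Big).
\]
The first term is at most $-\frac{3m_0}4\|\nabla\mu\|^2+c\|\nabla\sigma\|^2$. The sum is
at most $cX$, by \eqref{eq:noise} and \ref{A:Psi}. Next, $(\mu)_D=(\Psi'(\phi))_D$ and
$\|\Psi'(\phi)\|_1\le c\|\Psi'(\phi)\|_q\le cX^{1/q}$. The Poincar\'e inequality thus
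gives
\begin{equation}\label{eq:mu}
 \|\mu\|\le c\big(\|\nabla\mu\|+X^{1/q}\big).
\end{equation}
By Young's inequality and the choice of $\rho$,
\[
 (S,\mu)\le cY^{1/2}\big(\|\nabla\mu\|+X^{1/q}\big)
 \le\tfrac{m_0}4\|\nabla\mu\|^2+c(X+Y^\rho).
\]
Finally,
$|(\mu,\gamma_{1,k})|\le\eps^2\|\nabla\phi\|\|\nabla\gamma_{1,k}\|
+\|\Psi'(\phi)\|_1\|\gamma_{1,k}\|_\infty$, and \eqref{eq:noise} applies again.
Altogether,
\begin{equation}\label{eq:X}
 LX\le-\tfrac{m_0}2\|\nabla\mu\|^2+c_*\|\nabla\sigma\|^2+c(X+Y^\rho),\qquad QX\le cX^2,
\end{equation}
where $c_*$ is a constant of the same kind as $c$.\smallskip

\noindent\textbf{(iii) Moments.} Put
\[
 \Lambda=X+\Big(1+\frac{2c_*}{m_0}\Big)Y^\rho,\qquad
 \calD=\tfrac{m_0}2\|\nabla\mu\|^2+\tfrac{m_0}2\|\nabla\sigma\|^2
  +\tfrac{\eps^2}2\|\Delta\phi\|^2 .
\]
Then \eqref{eq:Y} and \eqref{eq:X} give
\[
 L\Lambda+\calD\le c\Lambda,\qquad Q\Lambda\le c\Lambda^2 .
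\]
By Lemma~\ref{lem:filter}, the initial value of $\Lambda$ is at most $c\,\calE_0$. For
large $r$, let $\tau_r$ be the first time at which $\|\phi\|+\|\sigma\|$ reaches $r$.
The process
\[
 A_r(t)=\sup_{s\le t\wedge\tau_r}\Lambda(s)+\int_0^{t\wedge\tau_r}\calD\dd s
\]
is bounded on $[0,T]$. For $p\ge2$, It\^o's formula and the Burkholder--Davis--Gundy and
H\"older inequalities give
\[
 \E A_r(t)^p\le c_p\bigg(\calE_0^p+\E\Big(\int_0^tA_r\dd s\Big)^p
  +\E\Big(\int_0^tA_r^2\dd s\Big)^{p/2}\bigg)
 \le c_p\bigg(\calE_0^p+\int_0^t\E A_r(s)^p\dd s\bigg).
\]
By Gronwall's lemma, $\E A_r(T)^p\le c_p\calE_0^p$. H\"older's inequality extends this
to $p\ge1$. On the event $\{\tau_r\le T\}$ we have $r^2\le cA_r(T)$, so
$\Prob(\tau_r\le T)\to0$ as $r\to\infty$. Hence there is no explosion on $[0,T]$. By
\eqref{eq:mu} and $A_r\ge1$, we have $Z_n\le c\lim_{r\to\infty}A_r(T)$. Monotone
convergence completes the proof.
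\end{proof}

\subsection{Step 3: passage to the limit \texorpdfstring{$n\to\infty$}{}}

Set $B^n_{i,k}=0$ for $k>n$. Let $\xi_n$ be the countable family of real processes
\[
 (\phi_n,e_j),\quad(\sigma_n,e_j),\quad(M_{i,n},e_j),\quad B^n_{i,k}
 \qquad(i=1,2;\ j,k\ge1).
\]

\begin{lemma}\label{lem:tight}
The laws of $(\xi_n,Z_n)$ are tight on the Polish space
$C^0([0,T])^{\mathbb N}\times\R$.
\end{lemma}

\begin{proof}
Fix a coordinate of $\xi_n$. By \eqref{eq:galerkin} and \eqref{eq:noise}, it is the sum
of a bounded initial value, a time integral, and a martingale. The integrand of the time
integral has squared $L^2(0,T)$-norm at most $C(1+Z_n)$, and the quadratic variation of
the martingale has density at most $C$. Here $C$ depends on the coordinate but not on
$n$. By the Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities, the increment
over $[s,t]$ has fourth moment at most $C(1+\E Z_n^2)|t-s|^2$. Lemma~\ref{lem:estimate}
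and \ref{S:kolm} show that the coordinate is tight. The variables $Z_n$ are tight because
their means are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \ref{S:skor}, we may pass to a subsequence and to copies of $(\xi_n,Z_n)$, defined on
one complete probability space, that converge almost surely to some $(\xi,Z_\infty)$. We
keep the notation. The identities \eqref{eq:galerkin} and
$Z_n=Z(\phi_n,\mu_n,\sigma_n)$ are Borel relations between the coordinates, so they hold
for the copies. Fatou's lemma gives
\begin{equation}\label{eq:Zinf}
 \E Z_\infty^p\le c_p\calE_0^p .
\end{equation}
Let $(\calF_t)_t$ be the usual augmentation of the filtration generated by $\xi$.\smallskip

\noindent\textbf{(i) The deterministic terms.}
Fix an outcome at which the convergence holds, so that $\sup_nZ_n<\infty$. The Fourier
coefficients of $\phi_n$ and $\sigma_n$ converge uniformly in time. By Fatou's lemma for
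series, their limits are the coefficients of functions
$\phi\in L^\infty(0,T;V)\cap L^2(0,T;V_2)$ and $\sigma\in L^\infty(0,T;H)\cap L^2(0,T;V)$,
and the $L^\infty$-bounds hold at every time. Apply the first inequality in
\eqref{eq:spectral} to $\phi_n-\phi$ and to $\sigma_n-\sigma$, and let first $n$ and then
$N$ tend to infinity. Together with the bound on $Z_n$, this gives
\begin{align*}
 \phi_n&\to\phi\ \text{ in }C^0([0,T];H),&
 \phi_n&\rightharpoonup\phi\ \text{ in }L^2(0,T;V_2),\\
 \sigma_n&\to\sigma\ \text{ in }L^2(0,T;H),&
 \sigma_n&\rightharpoonup\sigma\ \text{ in }L^2(0,T;V).
\end{align*}

The functions $\Psi'(\phi_n)$ are bounded in $L^q(D_T)$ and converge in measure to
$\Psi'(\phi)$. As $q>1$, they converge in $L^1(D_T)$. Any weak limit point $\mu$ of the
bounded sequence $(\mu_n)$ in $L^2(0,T;V)$ therefore satisfies
\begin{equation}\label{eq:mucoef}
 (\mu,e_j)=\int_D\big(-\eps^2\Delta\phi+\Psi'(\phi)\big)e_j
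 \qquad\text{for all $j$, a.e.\ in }(0,T).
\end{equation}
The span of the $e_j$ is dense in $V_2$, which embeds in $L^\infty(D)$ and contains
$C_c^\infty(D)$. Hence $\mu=-\eps^2\Delta\phi+\Psi'(\phi)$, and the whole sequence
$(\mu_n)$ converges weakly to $\mu$. Weak lower semicontinuity and Fatou's lemma now give
$Z(\phi,\mu,\sigma)\le Z_\infty$. By \eqref{eq:Zinf}, this proves \eqref{eq:energy}.

The coefficients $a_n(\phi_n)$, $m_2(\sigma_n)$, $f(\phi_n)$ are uniformly bounded and
converge in measure on $D_T$ to $m_1(\phi)$, $m_2(\sigma)$, $f(\phi)$. For the first of
them, apply Lemma~\ref{lem:entropy}(iii) at each time. Their products with $e_j$ or
$\nabla e_j$ thus converge strongly in $L^2(D_T)$, and we can pass to the limit in
\eqref{eq:galerkin}. We obtain \eqref{eq:weak} for $v=e_j$ and all $t$, with
$\lim_n(M_{i,n}(t),e_j)$ in place of $(M_i(t),e_j)$.

The Fourier coefficients of $\phi$ and $\sigma$ are continuous and adapted. By
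\eqref{eq:mucoef}, those of $\mu(t)$ are Borel functions of $\phi(t)$. Summing the
Fourier series shows that the three processes are progressively measurable.\smallskip

\noindent\textbf{(ii) The stochastic terms.}
Fix $i$ and $j$. Put $N_n=(M_{i,n},e_j)$, and let $N$ and $B_{i,k}$ be the limits of $N_n$
and $B^n_{i,k}$. Put $h_{n,k}=(\gamma^n_{i,k},e_j)$ for $k\le n$ and $h_{n,k}=0$ for $k>n$.
By part (i), almost surely $h_{n,k}\to h_k$ in $L^2(0,T)$, where
\[
 h_k=(g_{1,k}(\phi),e_j)\ \text{ if }i=1,\qquad
 h_k=(g_{2,k}(\sigma),e_j)\ \text{ if }i=2 .
\]
Moreover, $|h_{n,k}|\le|D|^{1/2}\|g_{i,k}\|_{L^\infty(\R)}$, and these bounds are square
summable in $k$. For $n\ge k,k'$, the processes
\begin{gather*}
 N_n,\qquad B^n_{i,k},\qquad
 B^n_{i,k}B^n_{i',k'}-t\,\mathbf 1_{\{(i,k)=(i',k')\}},\\
 N_n^2-\sum_l\int_0^th_{n,l}^2\dd s,\qquad N_nB^n_{i,k}-\int_0^th_{n,k}\dd s
\end{gather*}
are martingales for the filtration of $\xi_n$. In other words, each of them, call it
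$K_n$, satisfies
\[
 \E\big[(K_n(t)-K_n(s))\,\Theta(\xi_n|_{[0,s]})\big]=0
\]
for $s\le t$ and all bounded continuous $\Theta$. This is a property of the law of
$\xi_n$, so it holds for the copies. At each time, $K_n$ converges almost surely and is
bounded in $L^2(\Omega)$. The identity therefore passes to the limit. The limits are
continuous martingales for the filtration of $\xi$, and hence for $(\calF_t)_t$.

By L\'evy's theorem, the $B_{i,k}$ are independent $(\calF_t)_t$-Brownian motions, and we
set $W_i=\sum_kB_{i,k}u^i_k$. We also obtain
$\langle N\rangle=\sum_k\int_0^\cdot h_k^2\dd s$ and
$\langle N,B_{i,k}\rangle=\int_0^\cdot h_k\dd s$. With $M_i$ as in
Definition~\ref{def:sol}, the martingale
$I=(M_i,e_j)=\sum_k\int_0^\cdot h_k\dd B_{i,k}$ thus satisfies
$\langle N\rangle=\langle N,I\rangle=\langle I\rangle$. Hence $\langle N-I\rangle=0$, and
$N=I$. This proves \eqref{eq:weak} for $v=e_j$, and by density for all $v\in V$.\smallskip

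\noindent\textbf{(iii) Continuity of $\sigma$.}
We have $\sum_k\|g_{2,k}(\sigma)\|_V^2\le C_{G_2}(|D|+\|\nabla\sigma\|^2)$, which is
integrable on $\Omega\times(0,T)$ by \eqref{eq:energy}. Hence $M_2$ has continuous paths
in $V$. By \eqref{eq:weak}, almost surely $\sigma-M_2$ is continuous in $V'$ and belongs to
$L^2(0,T;V)\cap H^1(0,T;V')$. Now \eqref{eq:LM} gives $\sigma\in C^0([0,T];H)$.

We have constructed a martingale solution. The partial Fourier sums of $\phi,\mu,\sigma$
converge almost surely in the path spaces listed in the theorem (weakly-$*$ in the case of
$L^\infty(0,T;V)$). This gives the required measurability, and the integrability follows
from \eqref{eq:energy}.
\end{proof}

\end{document}
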